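\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2.5cm,bottom=2.0cm,left=2.5cm,right=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\A}{\mathcal A}
\newcommand{\AH}{\underline{\mathcal A}_H}
\newcommand{\F}{\mathcal F}

\begin{document}

\title{A short proof of the segment inequality for integral Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of L.~Chen's segment inequality for integral Ricci curvature, with the same constants, starting from the Riccati inequality. The segments on which the Cheeger--Colding argument fails end at points where the polar volume element is small, so their endpoints fill little volume. This replaces the $L^{2p}$ Laplacian comparison estimate. It also improves the order of the error from $\bar k^{1/2}$ to $\bar k^{p}$.
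\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete Riemannian $n$-manifold, and let $\rho(x)$ be the lowest eigenvalue of $\Ric$ at $x$. The failure of the bound $\Ric\geq (n-1)H$ is measured by
$$\rho_H=\max\{(n-1)H-\rho,\,0\},\qquad \bar k(H,p,R)=\sup_{x\in M}\left(\frac1{\vol(B_R(x))}\int_{B_R(x)}\rho_H^p\right)^{\frac1p}.$$

When $\rho_H=0$, the segment inequality of Cheeger--Colding \cite[Theorem 2.11]{CC} turns an integral estimate on a ball into an estimate along most minimal geodesics. It is a basic tool in their almost rigidity theorems.

Petersen--Wei \cite{PW} extended the Laplacian and volume comparisons to integral curvature bounds. Tian--Zhang \cite[Section 2.4]{TZ} then proved two substitutes for the segment inequality, one for bounded functions and one for Hessians, and applied them to non-collapsed manifolds. Chen \cite{Ch} proved the version below and used it to obtain almost rigidity in the collapsing case.

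For a measurable function $u$ on $M$, let $\F_u(y,z)$ be the infimum of $\int_\gamma u$ over the unit speed minimal geodesics $\gamma$ from $y$ to $z$. Let $\AH(t)\,dt\,d\theta$ be the polar volume element of the simply connected $n$-manifold of constant curvature $H$, and put
$$c(n,H,R)=\sup_{0<\frac t2\leq s\leq t\leq 2R}\frac{\AH(t)}{\AH(s)},\qquad c(n,p)=\left(\frac{(n-1)(2p-1)}{2p-n}\right)^{\frac12}.$$
If $H>0$, only $t<\pi/\sqrt H$ is allowed in the supremum.

\begin{Thm}[Segment inequality, {\cite[Theorem 1.1]{Ch}}]\label{seg}
Let $M$ be a complete $n$-manifold, $p>\frac n2$, $H\in\mathbb R$ and $0<r<R$. Let $A_1,A_2\subset B_r(x)$ be measurable, and suppose that $|\F_u|\leq C_0$ on $A_1\times A_2$. Then
\begin{multline*}
\int_{A_1\times A_2}|\F_u|\,dy\,dz\leq 2c(n,H,R)\,r\,\bigl(\vol(A_1)+\vol(A_2)\bigr)\\
\times\left(\int_{B_{2r}(x)}|u|+C_0\vol(B_{2r}(x))\,c(n,p)\,\bar k^{\frac12}(H,p,2r)\right).
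\end{multline*}
\end{Thm}

The purpose of this note is to give a simpler proof of Theorem~\ref{seg}; we do not revisit its applications. We show that the Cheeger--Colding inequality holds with no error term once a small set of pairs is removed.

\begin{Thm}[Exceptional set]\label{exc}
Let $M$ be a complete $n$-manifold, $x\in M$, $p>\frac n2$, $H\leq0$ and $0<r<R$. There is a Borel set $E\subset B_r(x)\times B_r(x)$ with the following two properties for all measurable $A_1,A_2\subset B_r(x)$.

{\rm (1.2.1)} For every measurable $f\geq0$,
$$\int_{(A_1\times A_2)\setminus E}\F_f\,dy\,dz\leq 2c(n,H,R)\,r\,\bigl(\vol(A_1)+\vol(A_2)\bigr)\int_{B_{2r}(x)}f.$$

{\rm (1.2.2)} In the product measure,
$$\vol\bigl((A_1\times A_2)\cap E\bigr)\leq c(n,H,R)\bigl(\vol(A_1)+\vol(A_2)\bigr)\bigl(4c(n,p)r\bigr)^{2p}\int_{B_{2r}(x)}\rho_H^p.$$
\end{Thm}

\begin{Rem}
(1.3.1) Let $\A$ be the polar volume element of $M$ and $\psi$ the error in the Laplacian comparison (see Section 2). The proof in \cite{Ch}, like that in \cite{TZ}, starts from the perturbed doubling inequality
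$$\A(t)\leq c(n,H,R)\Bigl(\A(s)+\int_s^t\psi\A\Bigr),\qquad \tfrac t2\leq s\leq t.$$
It carries the last term through the integration of $u$ over half segments. It then bounds that term by H\"older's inequality and the $L^{2p}$ estimate for $\psi$ in \cite[Lemma 2.2]{PW}. The proof below uses none of these steps, and it needs no integral norm of $\psi$. We only ask whether $\psi$ reaches the level $\frac1{2r}$ on the far half of a segment. If it does not, the classical argument applies. If it does, $\A$ is small at the endpoint.

(1.3.2) Two ingredients are borrowed, and both are proved below. Cutting each segment at its midpoint and applying Fubini's theorem is the argument of \cite{CC}. The pointwise estimate in Lemma~\ref{point} is due to Aubry \cite{Au}, and the differential inequality behind it comes from \cite{PW}. That estimate is usually derived from the $L^{2p}$ estimate (see \cite[Section 2]{Wu}). Here it is read off from the sign of one factor.

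(1.3.3) In \cite{Ch} the bound $|\F_u|\leq C_0$ is required on all of $B_{2r}(x)\times B_{2r}(x)$, and $r<\pi/(2\sqrt H)$ is assumed when $H>0$. We need neither condition. Moreover, Theorem~\ref{exc} gives an error of order $(r^2\bar k)^p$ in place of $(r^2\bar k)^{1/2}$; see \eqref{strong}.
\end{Rem}

Section 2 fixes notation and proves the pointwise estimate. Section 3 contains the proofs of the two theorems.

\section{Preliminaries}

Assume $H\leq0$. The facts we use about the cut locus and polar coordinates are classical; see \cite[Chapter III]{Cha}.

Call a pair $(y,z)$ \emph{regular} if $z\neq y$ and $z$ is not a cut point of $y$. The regular pairs form a symmetric open set of full measure in $M\times M$. Each is joined by a unique minimal geodesic, which depends smoothly on the pair.

In polar coordinates $z=\exp_y(t\theta)$ at $y$, write the volume element as $\A(t,\theta)\,dt\,d\theta$. We consider only $t$ before the cut point, and we often omit $\theta$. By Fubini's theorem in these coordinates, a null set meets almost every segment in a set of length zero. So we may take all functions to be Borel.

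With primes denoting $\partial_t$, put
$$h=\frac{\A'}{\A},\qquad \underline h=\frac{\AH'}{\AH}\geq0,\qquad \psi=\max\{h-\underline h,\,0\}.$$
Then $\psi\to0$ as $t\to0$. For $n\geq2$, the Riccati inequality and its model case read
\begin{equation}\label{ric}
h'+\frac{h^2}{n-1}\leq-(n-1)H+\rho_H,\qquad \underline h'+\frac{\underline h^2}{n-1}=-(n-1)H.
\end{equation}

\begin{Lem}[Pointwise estimate, \cite{Au}]\label{point}
If $n\geq2$ and $p>\frac n2$, then
$$\psi(t)^{2p-1}\A(t)\leq(2p-1)\,c(n,p)^{2p-2}\int_0^t\rho_H^p\,\A\,ds.$$
\end{Lem}

\begin{proof}
Put $m=2p-1>1$ and $\beta=c(n,p)$, so that $\beta^{-2}=\frac1{n-1}-\frac1m$. The function $\psi^m\A$ is $C^1$ and tends to $0$ as $t\to0$. Its derivative vanishes where $\psi=0$. Where $\psi>0$, \eqref{ric} and $\underline h\geq0$ give $\psi'\leq\rho_H-\frac{\psi h}{n-1}$ and $h\geq\psi$. Hence
$$(\psi^m\A)'=m\psi^{m-1}\Bigl(\psi'+\frac{\psi h}m\Bigr)\A\leq m\psi^{2p-2}\bigl(\rho_H-\beta^{-2}\psi^2\bigr)\A.$$
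The right side is positive only if $\psi^2<\beta^2\rho_H$, so it never exceeds $m\beta^{2p-2}\rho_H^p\A$. Now integrate from $0$ to $t$.
\end{proof}

\section{Segment inequality for integral Ricci curvature}

In this section we abbreviate $c=c(n,H,R)$, $\beta=c(n,p)$ and $B=B_{2r}(x)$.

\subsection{The exceptional set}

\begin{proof}[Proof of Theorem~\ref{exc}]
Fix $y\in B_r(x)$ and use polar coordinates at $y$. Let $\ell(\theta)$ be the least of $2r$, the cut distance in the direction $\theta$, and the first time at which $\exp_y(t\theta)$ leaves $B$. Then
\begin{equation}\label{polar}
\int_{S^{n-1}}\int_0^{\ell(\theta)}f\A\,ds\,d\theta\leq\int_Bf\qquad\text{for all }f\geq0.
\end{equation}
A minimal geodesic between two points of $B_r(x)$ is shorter than $2r$, so it lies in $B$. Thus every $z\in B_r(x)$ with $(y,z)$ regular is of the form $\exp_y(t\theta)$ with $0<t<\ell(\theta)$. Let $E_y$ be the set of such $z$ for which
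$$\max_{t/2\leq s\leq t}\psi(s,\theta)\geq\frac1{2r}.$$
Let $E$ consist of the pairs in $B_r(x)\times B_r(x)$ that are not regular, or have $z\in E_y$, or have $y\in E_z$. The maximum above is continuous on the set of regular pairs, so $E$ is Borel.

Suppose that $\frac t2\leq s\leq t<\ell(\theta)$, so that $t-s<r$. Since $(\log(\A/\AH))'\leq\psi$,
\begin{equation}\label{double}
\psi\leq\tfrac1{2r}\ \text{ on }(s,t)\quad\Longrightarrow\quad \A(t)\leq e^{1/2}\,\frac{\AH(t)}{\AH(s)}\,\A(s)\leq2c\,\A(s).
\end{equation}

\emph{Proof of} (1.2.1). If $z=\exp_y(t\theta)\notin E_y$, then \eqref{double} applies to every $s\in[\frac t2,t]$. Therefore
\begin{align*}
\int_{B_r(x)\setminus E_y}\int_{t/2}^tf(\exp_y(s\theta))\,ds\,dz
&\leq2c\int_{S^{n-1}}\int_0^{\ell(\theta)}\int_{t/2}^t(f\A)(s,\theta)\,ds\,dt\,d\theta\\
&\leq2cr\int_Bf.
\end{align*}
The last step uses \eqref{polar} and the fact that, for fixed $s$, the variable $t$ lies in $[s,s+r]$. Integrating over $y\in A_1$ shows that the half segments next to $z$ contribute at most $2cr\vol(A_1)\int_Bf$. Exchanging $y$ and $z$ bounds the other halves by $2cr\vol(A_2)\int_Bf$.

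\emph{Proof of} (1.2.2). If $n=1$, then $\psi=0$ and $E$ is a null set. So let $n\geq2$, and let $z=\exp_y(t\theta)\in E_y$. Take the \emph{last} $s\in[\frac t2,t]$ with $\psi(s)\geq\frac1{2r}$. Then \eqref{double} applies to this $s$, and Lemma~\ref{point} gives
$$\A(t)\leq2c\,\A(s)\leq2c\,(2r)^{2p-1}\psi(s)^{2p-1}\A(s)\leq2c\,(4r)^{2p-1}\beta^{2p}\int_0^{\ell(\theta)}\rho_H^p\,\A\,d\tau,$$
where we used $2p-1\leq2^{2p-1}$ and $\beta\geq1$. The right side does not depend on $t$, and $t<2r$. Integrating in $t$ and $\theta$ and using \eqref{polar}, we get
$$\vol(E_y)\leq c\,(4\beta r)^{2p}\int_B\rho_H^p.$$
Now integrate this over $y\in A_1$, integrate the same bound for $\vol(E_z)$ over $z\in A_2$, and add.
\end{proof}

\subsection{Segment inequality}

\begin{proof}[Proof of Theorem~\ref{seg}]
If $H>0$, then $\rho_0\leq\rho_H$, and letting $t=2s\to0$ shows that $c(n,H,R)\geq2^{n-1}=c(n,0,R)$. So the case $H=0$ implies the case $H>0$, and we assume $H\leq0$.

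On $(A_1\times A_2)\setminus E$ use $|\F_u|\leq\F_{|u|}$, and on $(A_1\times A_2)\cap E$ use $|\F_u|\leq C_0$. With $a=\vol(A_1)+\vol(A_2)$, Theorem~\ref{exc} gives
\begin{equation}\label{strong}
\int_{A_1\times A_2}|\F_u|\leq 2cra\int_B|u|+C_0\,ca\,(4\beta r)^{2p}\int_B\rho_H^p.
\end{equation}

It remains to compare constants. Put $\kappa=\beta r\,\bar k^{\frac12}(H,p,2r)$. The error allowed in Theorem~\ref{seg} is $2\kappa\,C_0\,ca\vol(B)$, and the error in \eqref{strong} is at most $(4\kappa)^{2p}\,C_0\,ca\vol(B)$. Both vanish if $n=1$. So assume $n\geq2$, which gives $p>1$ and $c\geq2$. If $\kappa\leq\frac18$, then $(4\kappa)^{2p}\leq16\kappa^2\leq2\kappa$, as required. If $\kappa>\frac18$, the theorem is trivial:
\[
\int_{A_1\times A_2}|\F_u|\leq C_0\vol(A_1)\vol(A_2)\leq\tfrac12C_0\,a\vol(B)\leq2\kappa\,C_0\,ca\vol(B).\qedhere
\]
\end{proof}

The almost rigidity arguments in \cite{Ch} use a variant for Hessians, \cite[Corollary 3.2]{Ch}, which is obtained there by rerunning the proof. Since $E$ does not depend on the function, Theorem~\ref{exc} yields such a variant directly.

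\begin{Cor}
In the setting of Theorem~\ref{exc}, let $u\in C^2(B)$ satisfy $|\nabla u|\leq\Lambda$ on $A_1\cup A_2$. For a regular pair $(y,z)$, let $\gamma$ be the unit speed minimal geodesic from $y$ to $z$. Then
\begin{multline*}
\int_{A_1\times A_2}\bigl|\langle\nabla u,\gamma'\rangle(z)-\langle\nabla u,\gamma'\rangle(y)\bigr|\,dy\,dz\\
\leq2c\,\bigl(\vol(A_1)+\vol(A_2)\bigr)\left(r\int_B|\Hess u|+\Lambda(4\beta r)^{2p}\int_B\rho_H^p\right).
\end{multline*}
\end{Cor}

\begin{proof}
The integrand is at most $\F_{|\Hess u|}$ off $E$, and at most $2\Lambda$ on $E$. Apply (1.2.1) and (1.2.2).
\end{proof}

\end{document}
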